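# Sharp Bounds on Anomalous Dimensions at Scalar-Fermion Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed points of the one-loop beta functions of $N_s$ real scalars and $N_f$ Weyl fermions are considered in $4-\varepsilon$ dimensions, with arbitrary quartic and Yukawa couplings. It is proven, with no further assumption, that the one-loop anomalous dimensions of the elementary fields obey $\gamma_\phi<\varepsilon$ and $\gamma_\psi<\frac23\varepsilon$ for all $N_s$ and $N_f$. Both constants are optimal, being approached by explicit families of fixed points with positive potentials. The previous bounds grew linearly with $N_s$ and relied on a positivity assumption, which is shown to be false. The new bounds imply that the quartic coupling satisfies $\|\lambda\|^2\le\frac{25}{8}N_s\varepsilon^2$ for every $N_f$. Larger bounds, again independent of the number of fields, are derived for two-component Majorana fermions.

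## 1. Introduction

Yukawa theories describe many critical points with gapless fermions, and the $\varepsilon$ expansion [1] is a standard way to study them [2,3]. At leading order their fixed points are the roots of a system of polynomial equations. These roots multiply quickly as fields are added, and a classification is out of reach. One can still ask which values the conformal data may take.

For scalars alone this question has led to general bounds on the couplings and the spectrum [4–6]. Pannell and Stergiou [7] extended the analysis to $N_s$ scalars coupled to $N_f$ Weyl fermions. They proved that the quartic and Yukawa couplings at a fixed point satisfy

$$\|\lambda\|^2-6\,\|y_iy_i^*\|^2\le\tfrac18N_s\varepsilon^2 .\tag{1.1}$$

For the one-loop anomalous dimensions they obtained

$$\gamma_\phi\le\tfrac12N_s\varepsilon,\qquad\gamma_\psi\le N_s\varepsilon,\tag{1.2}$$

provided that

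$$\operatorname{Tr}\big[(y_iy_j^*+y_jy_i^*)(y_iy_j^*+y_jy_i^*)\big]-\operatorname{Tr}(y_iy_j^*y_jy_i^*)\ge0 .\tag{1.3}$$

This condition is automatic for $N_s=1$, and they checked it numerically for small numbers of fields. General scalar-fermion fixed points have also been studied at higher loop order [8], in connection with gradient flow [9], and through their central charges [10]. We know of no work that removes the assumption (1.3) or the growth with $N_s$.

Here we remove both. We prove that every one-loop fixed point obeys

$$\boxed{\;\gamma_\phi<\varepsilon,\qquad\gamma_\psi<\tfrac23\,\varepsilon\;}\tag{1.4}$$

and that neither constant can be lowered. These inequalities apply to each eigenvalue of the anomalous dimension matrices and require no symmetry. Together with the known case $N_s=1$, they establish (1.2) unconditionally, even though (1.3) itself turns out to fail. They also cut the unbounded region (1.1) down to a bounded one whose size does not depend on $N_f$.

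The difficulty is that the Yukawa vertex correction can be negative, and so can compensate for large self-energies. The same issue arises in the proof that Yukawa theories are not asymptotically free, due to Coleman and Gross [11] and extended to Weyl fermions by Bond and Litim [12]. There the fully contracted beta function is bounded below by a sum of squares. We borrow this idea, but a full contraction controls only averages over the fields. To reach individual eigenvalues we use weighted contractions, together with a matrix sum rule from which the vertex correction cancels.

Section 2 sets up the fixed point equations and proves the bounds. Section 3 gives a counterexample to (1.3) and two families showing that (1.4) is optimal. Section 4 concludes. Appendix A treats the two-component Majorana beta functions also considered in [7].

## 2. General results

### 2.1 Beta functions

The interactions are $V(\phi)+(\frac12y_{iab}\phi_i\psi_a\psi_b+\text{h.c.})$, where $V=\frac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l$ is real and each $y_i$ is a complex symmetric $N_f\times N_f$ matrix. A star denotes entrywise complex conjugation, so that $y_i^*=y_i^\dagger$. Repeated indices are summed. We absorb the loop factors into the couplings and rescale them to set $\varepsilon=1$. Define

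$$P=y_iy_i^*,\qquad H_{ij}=\operatorname{Tr}(y_i^*y_j),\qquad Z=H+H^* .\tag{2.1}$$

These matrices are Hermitian and positive semidefinite. The one-loop anomalous dimensions $\gamma_\phi$ and $\gamma_\psi$ are the eigenvalues of $\frac12Z$ and $\frac12P$, respectively.

The one-loop beta functions [7,13] vanish when

$$y_i=Py_i+y_iP^*+4\,y_jy_i^*y_j+Z_{ij}y_j,\tag{2.2}$$

$$V=\tfrac12V_{ij}V_{ij}+\tfrac12\phi_iZ_{ij}V_j-\operatorname{Tr}(MM^*MM^*),\qquad M=\phi_iy_i,\tag{2.3}$$

where subscripts on $V$ denote derivatives. By a fixed point we mean a solution of these equations. They are covariant under orthogonal rotations of the scalars and unitary rotations of the fermions.

The proof of (1.4) uses only (2.2). We assume that $y\neq0$, and write $p>0$ for the largest eigenvalue of $P$.

### 2.2 Positivity and a sum rule

Consider vectors $\xi=(\xi_i)\in\mathbb C^{N_s}\otimes\mathbb C^{N_f}$. The matrix $P$ acts on their fermion index, while $H$ and $H^*$ act on their scalar index. Introduce the Hermitian operators

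$$(K\xi)_i=y_jy_i^*\xi_j,\qquad D=P+H+H^*+4K .\tag{2.4}$$

For $v\in\mathbb C^{N_f}$ set $\eta[v]_i=y_iv^*$. Applying (2.2) to $v^*$ gives

$$D\,\eta[v]=\eta[v-Pv],\qquad\eta[v]^\dagger D\,\eta[v]=v^\dagger(P-P^2)v .\tag{2.5}$$

Since $\|\eta[v]\|^2=v^\dagger Pv$, the number $1-p$ is an eigenvalue of $D$.

We abbreviate $\langle O\rangle=\xi^\dagger O\xi$, and associate with $\xi$ the tensors

$$\theta_{ij}=y_j^*\xi_i,\qquad\chi_{abc}=y_{iab}\xi_{ic}+y_{iac}\xi_{ib}+y_{ibc}\xi_{ia}.\tag{2.6}$$

One has $\theta_{ij}^\dagger\theta_{ij}=\langle P\rangle$ and $\theta_{ij}^\dagger\theta_{ji}=\langle K\rangle$. Each of the three terms in $\chi$ has squared norm $\langle H\rangle$, and any two of them have inner product $\langle K\rangle$. The operators

$$A=P+K,\qquad F=H+2K$$

are therefore positive semidefinite:

$$\langle A\rangle=\tfrac12\sum_{i,j}\|\theta_{ij}+\theta_{ji}\|^2,\qquad\langle F\rangle=\tfrac13\|\chi\|^2 .\tag{2.7}$$

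The first identity is an operator form of one used in [12]. The second strengthens its counterpart there by symmetrising over three terms instead of two. We will use three decompositions of $D$:

$$D=A+\tfrac32F+H^*-\tfrac12H=2A+F+H^*-P=A+F+H^*+K .\tag{2.8}$$

Next let $G_{ij}=\operatorname{Tr}(y_i^*Py_j)$, so that $0\le G\le pH$. Multiplying the equation (2.2) for $y_j$ by $y_i^*$ and taking the trace gives

$$H_{ij}=2G_{ij}+4\operatorname{Tr}(y_i^*y_ky_j^*y_k)+(H^2+HH^*)_{ij}.\tag{2.9}$$

The vertex term and $HH^*$ are both symmetric in $i,j$. The Hermitian matrix $H^2-H+2G$ is thus symmetric, and hence real. This is the sum rule:

$$H^2-H+2G=H^{*2}-H^*+2G^*\le H^{*2}+(2p-1)H^* .\tag{2.10}$$

It already yields a bound that does not depend on the number of fields.

**Lemma 1.** *At a fixed point, $H-2H^*\le1$ and $p\le\frac32$.*

*Proof.* Let $w$ be the largest eigenvalue of $H-2H^*$, with unit eigenvector $e$. The first form in (2.8) gives $D\ge-\frac12w$, so $2p\le2+w$. Take the expectation value of (2.10) in $e$, using $G\ge0$ and $He=we+2H^*e$. The result is

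$$w(w-1)+(4w-1-2p)\,e^\dagger H^*e+3\|H^*e\|^2\le0 .$$

Since $4w-1-2p\ge3(w-1)$, this is impossible for $w>1$. Hence $w\le1$ and $p\le\frac32$. $\square$

### 2.3 Bounds

#### 2.3.1 Scalar anomalous dimensions

For a Hermitian $N_f\times N_f$ matrix $\Omega$, define $\Phi(\Omega)=y_i\Omega^*y_i^*$. The map $\Phi$ is self-adjoint for the trace inner product and covariant under rotations of the fermions. The next lemma limits how far the vertex correction can outweigh the fermion self-energies.

**Lemma 2.** *At a fixed point, every Hermitian $\Omega$ satisfies*

$$4\operatorname{Tr}\big(\Omega\,\Phi(\Omega)\big)-2\operatorname{Tr}(\Omega^2P)\le\operatorname{Tr}\Omega^2 .\tag{2.11}$$

*Proof.* Choose a basis in which $\Omega=\operatorname{diag}(\omega_a)$, and put

$$U=\tfrac12(P\Omega+\Omega P),\qquad W=\Phi(\Omega),\qquad r_{ab}=\omega_a+\omega_b .$$

Multiply the $ab$ entry of (2.2) by $r_{ab}^2\,y^*_{iab}$, sum over all indices, and take the real part. This gives

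$$2\operatorname{Tr}\Omega(U+W)=2\operatorname{Tr}\big[\Omega^2P^2+2UW+P\,\Phi(\Omega^2)\big]+E_{\rm v}+E_{\rm s},\tag{2.12}$$

where $E_{\rm v}$ and $E_{\rm s}$ come from the vertex term and the $Z$ term. To estimate them, write

$$T_{abcd}=y_{iab}y_{icd},\qquad t_{abcd}=\operatorname{Re}\big(T^*_{abcd}T_{bcda}\big),\qquad R=\omega_a+\omega_b+\omega_c+\omega_d,$$

with no sum in the definition of $t$.

The two terms of $Z=H+H^*$ give

$$E_{\rm s}=\sum_{a,b,c,d}r_{ab}^2\Big(|T_{abcd}|^2+|y_{iab}y^*_{icd}|^2\Big).$$

Both squared moduli are symmetric under $ab\leftrightarrow cd$. With $J_{ij}=\sum_{a,b}r_{ab}\,y^*_{iab}y_{jab}$, we therefore have

$$\sum r_{ab}^2|y_{iab}y^*_{icd}|^2\ge\sum r_{ab}r_{cd}|y_{iab}y^*_{icd}|^2=J_{ij}J_{ij}^*\ge\operatorname{Re}(J_{ij}J_{ij})=\sum r_{ab}r_{cd}|T_{abcd}|^2 .$$

It follows that $E_{\rm s}\ge\frac12\sum R^2|T_{abcd}|^2$.

The vertex term is $E_{\rm v}=4\sum r_{ab}^2t_{abcd}$. The array $t$ is invariant under cyclic permutations of its indices, and

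$$r_{ab}^2+r_{bc}^2+r_{cd}^2+r_{da}^2=R^2+(\omega_a-\omega_c)^2+(\omega_b-\omega_d)^2 .$$

Thus $E_{\rm v}=\sum R^2t_{abcd}+2\sum(\omega_a-\omega_c)^2t_{abcd}$. Because $R$ is totally symmetric, the terms containing it form a square:

$$\sum R^2\big(\tfrac12|T_{abcd}|^2+t_{abcd}\big)=\tfrac16\sum R^2\,|T_{abcd}+T_{bcda}+T_{acbd}|^2\ge0 .$$

For the remaining term, fix $a$ and $c$. The Cauchy–Schwarz inequality gives

$$\sum_{b,d}t_{abcd}=\operatorname{Re}\sum_{i,j}(y_iy_j^*)_{ac}(y_iy_j^*)_{ca}\ge-\sum_{i,j}|(y_iy_j^*)_{ac}|^2 .$$

Consequently

$$E_{\rm v}+E_{\rm s}\ge-2\sum(\omega_a-\omega_c)^2|(y_iy_j^*)_{ac}|^2=-4\operatorname{Tr}\big(P\,\Phi(\Omega^2)\big)+4\operatorname{Tr}W^2 .$$

Now introduce the positive semidefinite matrix

$$\Gamma=[\Omega,y_i][\Omega,y_i]^\dagger=\Omega P\Omega-\Omega W-W\Omega+\Phi(\Omega^2).$$

Inserting the last estimate into (2.12) and eliminating $\Phi(\Omega^2)$ in favour of $\Gamma$, we find

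$$\operatorname{Tr}\Omega(U+W)\ge2\operatorname{Tr}U^2+2\operatorname{Tr}W^2-\operatorname{Tr}(P\Gamma).\tag{2.13}$$

Lemma 1 gives $\operatorname{Tr}(P\Gamma)\le\frac32\operatorname{Tr}\Gamma=3\operatorname{Tr}\Omega(U-W)$. Also $2\operatorname{Tr}U^2\ge2\operatorname{Tr}\Omega U-\frac12\operatorname{Tr}\Omega^2$, and likewise for $W$. With these, (2.13) implies $\operatorname{Tr}\Omega(4W-2U)\le\operatorname{Tr}\Omega^2$, which is (2.11). $\square$

**Theorem 1.** *At every fixed point, $\gamma_\phi<\varepsilon$.*

*Proof.* Let $z>0$ be an eigenvalue of $Z$. Rotate the scalars so that $Z$ is diagonal with $Z_{11}=z$. By Takagi's factorisation, a rotation of the fermions brings $y_1$ to the form $\Omega=\operatorname{diag}(\omega_a)$ with $\omega_a\ge0$. Contracting the $i=1$ component of (2.2) with $\Omega$ gives

$$(1-z)\operatorname{Tr}\Omega^2=2\operatorname{Tr}(\Omega^2P)+4\sum_{j,a,b}\omega_a\omega_b\operatorname{Re}(y_{jab}^2)>2\operatorname{Tr}(\Omega^2P)-4\operatorname{Tr}\big(\Omega\,\Phi(\Omega)\big).$$

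The inequality is strict because the $j=1$ term is positive. Lemma 2 now gives $z<2$. $\square$

Since $3H=(H-2H^*)+2Z$, Lemma 1 and Theorem 1 also imply

$$0\le H\le\tfrac53,\qquad0\le H^*\le\tfrac53 .\tag{2.14}$$

#### 2.3.2 Fermion anomalous dimensions

Lemma 1 says that $\gamma_\psi\le\frac34\varepsilon$. To reach the optimal constant we examine the lowest eigenvector of $D$.

**Theorem 2.** *At every fixed point, $D\ge-\frac13$ and $\gamma_\psi<\frac23\varepsilon$.*

*Proof.* Let $-m$ be the smallest eigenvalue of $D$, and let $\xi$ be any corresponding unit eigenvector. Then $p\le1+m$. With $\theta$ and $\chi$ as in (2.6), define the real numbers

$$B=\theta_{ij}^\dagger P^*\theta_{ij},\qquad B'=\theta_{ij}^\dagger P^*\theta_{ji},\qquad C=H_{ij}\,\theta_{ki}^\dagger\theta_{kj}.$$

By (2.7),

$$B+B'=\tfrac12(\theta_{ij}+\theta_{ji})^\dagger P^*(\theta_{ij}+\theta_{ji})\le p\,\langle A\rangle .\tag{2.15}$$

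We now bound $B$ and $B'$ from below.

For $B$, apply (2.5) with $v=\xi_k$ and sum over $k$. Here $\eta[\xi_k]_i=\theta_{ki}^*$, and the second form in (2.8) gives $D\ge H^*-P$. Therefore $\langle P-P^2\rangle\ge C-B$. Positivity of $H$ gives

$$0\le H_{ij}(\theta_{ki}+\theta_{ik})^\dagger(\theta_{kj}+\theta_{jk})=C+2\operatorname{Re}\langle KH\rangle+\langle PH\rangle .$$

Combining the two,

$$B\ge\langle P^2-P\rangle-\langle PH\rangle-2\operatorname{Re}\langle KH\rangle .\tag{2.16}$$

For $B'$, expand $\chi^*_{abc}P_{aa'}\chi_{a'bc}\ge0$ using the three terms of $\chi$ in (2.6). The diagonal products are $\langle G\rangle$, $\langle G\rangle$ and $\langle PH\rangle$. The product of the first two terms is $B'$, and the product of either with the third is $\langle KP\rangle$. Thus

$$2\langle G\rangle+\langle PH\rangle+2B'+4\operatorname{Re}\langle KP\rangle\ge0 .$$

Eliminating $G$ by the sum rule (2.10), and writing $s=H^*\xi$, we obtain

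$$2B'\ge\langle H^2-H\rangle-\langle PH\rangle-4\operatorname{Re}\langle KP\rangle-\|s\|^2-(2p-1)\langle H^*\rangle .\tag{2.17}$$

Add (2.17) to twice (2.16), and use (2.15) and $p\le1+m$. The terms $\langle KH\rangle$ and $\langle KP\rangle$ are removed by the eigenvalue equation $-4K\xi=(m+P+H)\xi+s$. This leaves

$$\begin{aligned}0\ge{}&3\|P\xi\|^2+2\|H\xi\|^2-\langle PH\rangle+\operatorname{Re}s^\dagger(P+H)\xi-\|s\|^2\\&+(m-2)\langle P\rangle+(m-1)\langle H\rangle-2(1+m)\langle A\rangle-(1+2m)\langle H^*\rangle .\end{aligned}\tag{2.18}$$

Write $P\xi=m\xi+\delta_P$ and $H\xi=2m\xi+\delta_H$. The third form in (2.8) gives $-\langle K\rangle=m+\langle A+F+H^*\rangle$. Since $P=A-K$ and $H=F-2K$,

$$\xi^\dagger\delta_P=\langle2A+F+H^*\rangle,\qquad\xi^\dagger\delta_H=\langle2A+3F+2H^*\rangle .$$

Substitution turns (2.18) into

$$0\ge4m(3m-1)+8(3m-1)\langle A\rangle+(29m-5)\langle F\rangle+(22m-5)\langle H^*\rangle+Q,$$

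where

$$\begin{aligned}Q&=3\|\delta_P\|^2+2\|\delta_H\|^2-\operatorname{Re}\delta_P^\dagger\delta_H+\operatorname{Re}s^\dagger(\delta_P+\delta_H)-\|s\|^2\\&\ge\tfrac52\|\delta_P\|^2+\tfrac32\|\delta_H\|^2+\operatorname{Re}s^\dagger(\delta_P+\delta_H)-\|s\|^2\\&\ge-\big(\tfrac1{10}+\tfrac16+1\big)\|s\|^2=-\tfrac{19}{15}\|s\|^2 .\end{aligned}$$

By (2.14), $\|s\|^2\le\frac53\langle H^*\rangle$. We arrive at

$$0\ge4m(3m-1)+8(3m-1)\langle A\rangle+(29m-5)\langle F\rangle+\big(22m-\tfrac{64}9\big)\langle H^*\rangle .\tag{2.19}$$

For $m\ge\frac13$ every term on the right is non-negative, and the last coefficient is at least $\frac29$. Hence $m\le\frac13$, and equality requires $\langle H^*\rangle=0$. In particular $p\le\frac43$.

Finally, suppose that $Pv=\frac43v$ with $v\ne0$. Then $m=\frac13$, and by (2.5) we may take $\xi\propto\eta[v]$. The vanishing of $\langle H^*\rangle=\sum_{a,b,c}|y^*_{iab}\xi_{ic}|^2$ forces $y_i^*\xi_i=0$. But $y_i^*\eta[v]_i=(Pv)^*\ne0$. Therefore $p<\frac43$. $\square$

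The theorem also constrains composite operators. Couple an additional free fermion weakly to $\xi_{ia}\phi_i\psi_a$, with $\xi$ orthogonal to the combinations $\eta[v]$ that appear in the fermion equations of motion. The linearised beta function of this coupling is $\frac12(D-1)\xi$. These operators thus have anomalous dimension matrix $\frac12D$, and their anomalous dimensions are at least $-\frac16\varepsilon$.

#### 2.3.3 Couplings

For $\Omega=1$ we have $U=W=P$ and $\Gamma=0$, so (2.13) becomes $\operatorname{Tr}P^2\le\frac12\operatorname{Tr}P$. By Cauchy–Schwarz this implies $\operatorname{Tr}P\le\frac12N_f$, so the average of $\gamma_\psi$ over the fermions is at most $\frac14\varepsilon$. Theorem 1 gives $\operatorname{Tr}P=\frac12\operatorname{Tr}Z<N_s$.

The norms in (1.1) are $\|\lambda\|^2=\lambda_{ijkl}\lambda_{ijkl}$ and $\|y_iy_i^*\|^2=\operatorname{Tr}P^2$, and the proof of (1.1) in [7] does not use (1.3). Restoring $\varepsilon$, we conclude that

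$$\|y_iy_i^*\|^2\le\min\big(\tfrac12N_s,\tfrac14N_f\big)\,\varepsilon^2,\qquad\|\lambda\|^2\le\Big[\tfrac18N_s+\min\big(3N_s,\tfrac32N_f\big)\Big]\varepsilon^2\le\tfrac{25}8N_s\varepsilon^2 .\tag{2.20}$$

The linear growth with $N_s$ found for purely scalar theories [4] therefore persists for any number of fermions.

## 3. Some explicit models

The examples below solve both (2.2) and (2.3). In the first two, $Z=z\,\mathbb 1$ and $\operatorname{Tr}(MM^*MM^*)=c\,(\phi_i\phi_i)^2$ with $c>0$. The ansatz $V=u\,(\phi_i\phi_i)^2$ then reduces (2.3) to

$$8(N_s+8)u^2+(2z-1)u-c=0,\tag{3.1}$$

which always has a positive root.

### 3.1 A Clifford model

Take $N_s=5$, $N_f=8$ and $y_i=g\,\Gamma_i$, where the $\Gamma_i$ are

$$\sigma^3\otimes1\otimes1,\quad\sigma^1\otimes1\otimes1,\quad\sigma^2\otimes\sigma^2\otimes1,\quad\sigma^2\otimes\sigma^1\otimes\sigma^2,\quad\sigma^2\otimes\sigma^3\otimes\sigma^2 .$$

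These matrices are real and symmetric, anticommute, and square to one. Models of this kind are well known; see for example the chiral $O(k)$ models in [10].

We have $P=5g^2$, $Z=16g^2$ and $y_jy_i^*y_j=-3g^2y_i$, so (2.2) gives $g^2=\frac1{14}$. The left-hand side of (1.3) is

$$\operatorname{Tr}P^2+2\operatorname{Tr}(y_iy_j^*y_iy_j^*)=(200-240)\,g^4=-\tfrac{10}{49}.$$

The assumption thus fails at this fixed point, which lies outside the range $N_s,N_f\le4$ tested in [7].

### 3.2 $U(n)$ models with $\gamma_\psi\to\frac23\varepsilon$

Take $n\ge2$ complex scalars $\varphi^k$ and Weyl fermions $\psi_0$, $\psi_k$ and $\Lambda^{kl}=-\Lambda^{lk}$, with the $U(n)$-invariant interaction

$$g\,\varphi^k\psi_0\psi_k+h\,\bar\varphi_k\Lambda^{kl}\psi_l+\text{h.c.},\qquad g,h\in\mathbb R .$$

Let $e_0$, $e_k$ and $e_{kl}$ with $k<l$ be the corresponding orthonormal basis, and set $e_{lk}=-e_{kl}$. Then $M=\varphi^ka_k+\bar\varphi_kb_k$, where

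$$a_k=g\,(e_0e_k^T+e_ke_0^T),\qquad b_k=h\sum_{l\ne k}(e_{kl}e_l^T+e_le_{kl}^T).$$

The Yukawa matrices of the $2n$ real scalars are $(a_k+b_k)/\sqrt2$ and $i(a_k-b_k)/\sqrt2$. The matrix $P=a_ka_k+b_kb_k$ takes the values

$$ng^2,\qquad g^2+(n-1)h^2,\qquad2h^2$$

on $\psi_0$, $\psi_k$ and $\Lambda^{kl}$, respectively. Moreover $Z=2g^2+2(n-1)h^2$, and

$$y_jM^*y_j=a_kM^*b_k+b_kM^*a_k=-(n-1)h^2\,\varphi^ka_k-g^2\,\bar\varphi_kb_k .$$

For non-zero $g$ and $h$, equation (2.2) becomes

$$(n+3)g^2-(n-1)h^2=1,\qquad(3n-1)h^2-g^2=1,$$

with the positive solution

$$g^2=\frac{4n-2}{3n^2+7n-2},\qquad h^2=\frac{n+4}{3n^2+7n-2}.$$

Since $U(n)$ acts transitively on the unit sphere of the scalars, (3.1) applies and supplies a positive potential. The singlet fermion has

$$\gamma_{\psi_0}=\frac{n(2n-1)}{3n^2+7n-2}\,\varepsilon\;\longrightarrow\;\tfrac23\,\varepsilon\qquad(n\to\infty).\tag{3.2}$$

The constant in Theorem 2 is therefore optimal.

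### 3.3 Graph models with $\gamma_\phi\to\varepsilon$

Take a $k$-regular bipartite graph with $N$ vertices and no cycles of length four. Incidence graphs of finite projective planes provide examples with arbitrarily large $k$.

Place a Weyl fermion on each vertex and a real scalar $\phi_e$ on each edge. For the edge $e$ joining $a$ and $b$, let $y_e$ have entries $g$ in positions $ab$ and $ba$, and zeros elsewhere. Add one more scalar $\phi_0$, whose matrix $y_0$ is diagonal with entries $+h$ on one part of the graph and $-h$ on the other. We take $g$ and $h$ real.

The matrix $y_0$ anticommutes with every $y_e$. One finds $P=kg^2+h^2$, and $Z$ is diagonal with entries $z_e=4g^2$ and $z_0=2Nh^2$. The vertex terms are

$$y_jy_ey_j=(g^2-h^2)\,y_e,\qquad y_jy_0y_j=(h^2-kg^2)\,y_0 .$$

Equation (2.2) reduces to $(2k+8)g^2-2h^2=1$ and $(2N+6)h^2-2kg^2=1$. Hence

$$g^2=\frac{N+4}{2\Delta},\qquad h^2=\frac{k+2}{\Delta},\qquad\Delta=N(k+4)+2k+12 .$$

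Since $N\ge2k$, it follows that

$$\gamma_{\phi_0}=\frac{N(k+2)}{N(k+4)+2k+12}\,\varepsilon\;\longrightarrow\;\varepsilon\qquad(k\to\infty).\tag{3.3}$$

It remains to solve (2.3). Let $I,J$ run over $0$ and the edges, and suspend the summation convention. As the graph has no four-cycles, $\operatorname{Tr}M^4=\sum X_{IJ}\phi_I^2\phi_J^2$, where $X$ is symmetric and

$$X_{00}=Nh^4,\qquad X_{0e}=2g^2h^2 .$$

The entry $X_{ef}$ equals $2g^4$ if $e$ and $f$ coincide or share a vertex, and vanishes otherwise. We have $g^2\sim1/(2k)$ and $h^2\sim1/N$. The row sums of the edge block are thus $O(1/k)$, and $\sum_eX_{0e}^2=O(1/(Nk))$. Hence $X\to0$ in operator norm.

For $V=\sum u_{IJ}\phi_I^2\phi_J^2$ with $u$ real and symmetric, (2.3) reads

$$(z_I+z_J-1)u_{IJ}+8(u^2)_{IJ}+16(u_{II}+u_{JJ})u_{IJ}+32(u_{IJ})^2=X_{IJ}.\tag{3.4}$$

We expand around decoupled Ising models on the edges, $u^{(0)}_{ee}=\frac1{72}$, with all other entries zero. In operator norm the following hold as $k\to\infty$.

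1. The error of $u^{(0)}$ in (3.4) tends to zero, since $z_e\to0$ and $X\to0$.
2. The quadratic terms define a uniformly bounded bilinear map, because the operator norm is submultiplicative for both the ordinary and the entrywise product [14].
3. The linearisation at $u^{(0)}$ multiplies the entries $ee$, $ef$ with $e\ne f$, $0e$ and $00$ by $1$, $-\frac13$, $\frac43$ and $3$, respectively, up to a map whose norm tends to zero. The projections onto these four sets of entries have norm at most two, so the inverse is uniformly bounded.

For large $k$, the contraction mapping theorem therefore gives a real solution with $\|u-u^{(0)}\|\to0$.

This potential is positive. The $0e$ components of (3.4) give $\sum_eu_{0e}^2=O(1/(Nk))$, and the $00$ component then gives $u_{00}\sim1/(3N)$. The edge block of $u$ differs from $\frac1{72}\mathbb 1$ by $o(1)$, and its Schur complement is $u_{00}-O(1/(Nk))>0$. Thus $u$ is positive definite for large $k$, and (3.3) shows that the constant in Theorem 1 is optimal.

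## 4. Conclusion

Over all one-loop fixed points of scalars and Weyl fermions, we have shown that

$$\sup\gamma_\phi=\varepsilon,\qquad\sup\gamma_\psi=\tfrac23\varepsilon,$$

and that neither value is attained. The suprema are unchanged if the scalar potential is required to be positive. Four-dimensional Dirac and Majorana fermions are included, since they can be written in terms of Weyl fermions.

All of these statements concern the leading order in $\varepsilon$. We have not followed the examples to higher loops or imposed RG stability, which might lower the constants. We also do not claim that the coefficient $\frac{25}8$ in (2.20) is optimal.

The Weyl structure matters for the values in (1.4). The two-component Majorana beta functions of [7,8] have roots that exceed them, and such roots cannot come from a four-dimensional Lagrangian. Appendix A shows that their anomalous dimensions are still bounded independently of the field content, but the best constants in that setting remain open.

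## Appendix A. Two-component Majorana fermions

Here the $y_i$ are real and symmetric, and (2.2) holds with $Z=H$. The anomalous dimension matrices are again $\frac12Z$ and $\frac12P$ [8]. For example, let $y_i=g\,\Gamma_i$ with the nine real symmetric $16\times16$ gamma matrices of $\mathrm{Spin}(9)$. Then $g^2=\frac16$, so that $\gamma_\phi=\frac43\varepsilon$ and $\gamma_\psi=\frac34\varepsilon$.

**Theorem 3.** *Every root of the two-component Majorana Yukawa beta function has $\gamma_\phi<76\,\varepsilon$ and $\gamma_\psi<39\,\varepsilon$.*

The idea is that large anomalous dimensions would make the $y_i$ nearly anticommute and nearly obey a Fierz identity. These two properties conflict on products of four matrices.

*Proof.* Equations (2.5) and (2.7) still hold, now with

$$D=P+H+4K=A+\tfrac32F-\tfrac12H=2A+F-P .$$

If $z$ is the largest eigenvalue of $H$, then $D\ge-\frac12z$ and so $p\le1+\frac12z$.

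Let $\rho$ be the norm of the self-adjoint map $\Phi(L)=y_jLy_j$ on real symmetric matrices. Diagonalising $L$ shows that

$$|\operatorname{Tr}L\Phi(L)|\le\operatorname{Tr}|L|\Phi(|L|)\le\operatorname{Tr}(L^2P).$$

The first inequality implies that $\Phi(\Omega)=\rho\,\Omega$ for some $\Omega\ge0$ with $\operatorname{Tr}\Omega=1$. Contracting (2.2) with the Yukawa matrix belonging to $z$, and using both inequalities, gives $z\le1+2\rho$. With $r=\rho+\frac32$ we thus have $p\le r$ and $z\le2r$. It suffices to prove that $\rho<75$.

Define $(L,L')=\operatorname{Tr}(L\Omega L'^T)$, summed over all free scalar indices, and let $\|\cdot\|$ be the associated seminorm. Then

$$(Ly_j,L'y_j)=\rho\,(L,L'),\qquad(y_jL,y_jL')=(PL,L').\tag{A.1}$$

Write $\Omega=\sum_nv_nv_n^T$ and $S_{abcd}=T_{abcd}+T_{acbd}+T_{adbc}$. Summing the second equation of (2.5) over $v=v_n$, with $D=2A+F-P$, gives

$$\|P-\rho\|^2+\|\{y_i,y_j\}\|^2+\tfrac13\sum_{n,a,b,c}(S_{abcd}v_{nd})^2=\rho .\tag{A.2}$$

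Let $w_I=y_{i_1}y_{i_2}y_{i_3}y_{i_4}$, where $I=(i_1,\dots,i_4)$, and put $q_I=\operatorname{Tr}(y_jw_I)\,y_j$. Any real matrix $L$ satisfies

$$\sum_I(\operatorname{Tr}w_IL)^2\le zp^3\operatorname{Tr}L^TL\le2r^4\operatorname{Tr}L^TL .$$

The matrices $\operatorname{Tr}(w_I^Tw_J)$ and $\operatorname{Tr}(y_jw_I)$ therefore have operator norms at most $2r^4$ and $2r^{5/2}$. Consider

$$E=\sum_n(w_Iv_n)_a\,S_{abcd}\,v_{nb}\,(w_I)_{cd}=(y_jw_I,w_Iy_j)+(y_jw_I,w_I^Ty_j)+(w_I,q_I).$$

Cauchy–Schwarz and (A.2), applied to the first expression, give $E^2\le3\rho\cdot2r^4\|w_I\|^2\le6r^9$.

We next bound the second expression from below. By (A.1), a product of five $y$'s with distinct free indices has squared norm $\rho^5$. By (A.1) and (A.2), exchanging two adjacent factors and reversing the sign changes such a product by at most $r^2$ in norm. The products $w_Iy_j$ and $w_I^Ty_j$ are reached from $y_jw_I$ by four and ten exchanges. Hence

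$$(y_jw_I,w_Iy_j)\ge\rho^5-8r^4,\qquad(y_jw_I,w_I^Ty_j)\ge\rho^5-50r^4 .$$

For the last term, (A.1) gives the identity

$$2\rho\,(w_I,q_I)=\big([w_I,y_j],\,q_Iy_j\big)+\big(y_jw_I,\{q_I,y_j\}\big)-\big((P-\rho)w_I,\,q_I\big).$$

The three terms are bounded in modulus by $4r^2\cdot2r^{7/2}$, $r^{5/2}\cdot2r^3$ and $r^{5/2}\cdot2r^3$. Thus $|(w_I,q_I)|\le6r^{11/2}/\rho$. Comparing the upper and lower bounds on $E$,

$$2\le58\,\frac{r^4}{\rho^5}+\sqrt6\,\frac{r^{9/2}}{\rho^5}+6\,\frac{r^{11/2}}{\rho^6}.$$

If $\rho\ge75$, then $r\le1.02\,\rho$ and the right-hand side is less than $0.84+0.31+0.78<2$. Hence $\rho<75$. $\square$
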